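\documentclass[leqno,11pt]{article}

\usepackage{amssymb,amsmath,amsfonts,a4,latexsym}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand{\Rbb}{\mathbb{R}}
\newcommand{\Cbb}{\mathbb{C}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\ggot}{\mathfrak{g}}
\newcommand{\Cone}{\mathbf{C}(n)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Horn's problem on the closed causal cone\\ of the symplectic Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We decide when a symplectic orbit of positive semidefinite quadratic forms lies in the sum of $m$ given ones. The answer consists of Horn inequalities, together with rank conditions attached to those that are equalities. This removes the definiteness hypothesis from Paradan's solution of Horn's problem for symplectic eigenvalues. The same conditions govern products in the universal cover of the symplectic group, up to the sharp threshold $\pi$.
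\end{abstract}

\section{Introduction}

Let $q$ be a positive semidefinite quadratic form on the symplectic vector space $\Rbb^{2n}$. In a suitable symplectic basis it reads
\begin{equation}\label{eq:normal}
q(v)=\sum_{a=1}^{k}\lambda_a(v_a^2+v_{a+n}^2)+\sum_{a=k+1}^{k+\ell}v_a^2,
\end{equation}
with $\lambda=(\lambda_1\geq\cdots\geq\lambda_k>0)$ and $k+\ell\leq n$; see \cite{Williamson} and \cite[Theorem 21.5.3]{Hormander}. The $\lambda_a$ are the {\em symplectic eigenvalues} of $q$. The pair $(\lambda,\ell)$ classifies the orbit of $q$ under $Sp(\Rbb^{2n})$. We denote this orbit by $\Ocal(\lambda,\ell)$; its elements have rank $2k+\ell$, and they are definite when $k=n$.

Our aim is to find all the inclusions
\begin{equation}\label{eq:problem}
\Ocal(\nu,\ell)\subset\Ocal(\lambda^1,\ell_1)+\cdots+\Ocal(\lambda^m,\ell_m).
\end{equation}

\begin{exam}
Let $n=1$. Adding a form of rank one to a definite form strictly increases the determinant. The symplectic eigenvalue of the sum can thus be any number larger than the initial one, but not equal to it. So the solutions of (\ref{eq:problem}) do not form a closed set, and cannot be found by just passing to the limit from the definite case.
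\end{exam}

For two definite summands, the problem has the following history.
\begin{itemize}
\item A. Weinstein \cite{Weinstein} proved that the possible $\nu$ form a closed, convex, locally polyhedral set.
\item Inequalities of Ky Fan, Lidskii and Weyl type were found by T. Hiroshima \cite{Hiroshima}, T. Jain and H. Mishra \cite{JM}, and R. Bhatia and T. Jain \cite{BJ}.
\item P.-E. Paradan \cite{Paradan} gave the full answer: the conditions are Horn's inequalities for $n\times n$ Hermitian matrices, with the trace identity relaxed to $\sum\nu_a\geq\sum\lambda^1_a+\sum\lambda^2_a$. His proof reduces the question to a theorem of S. Friedland and W. Fulton \cite{Friedland,Fulton}, and uses that the orbits are elliptic.
\end{itemize}

To treat arbitrary orbits, we work with Horn inequalities whose size is dictated by the ranks. Let $r_j$ be the rank of $\Ocal(\lambda^j,\ell_j)$, let $r$ be that of $\Ocal(\nu,\ell)$, and put $N=r_1+\cdots+r_m$. Clearly (\ref{eq:problem}) requires $r\leq N$. We then form the non-increasing sequences
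$$
x^j=(\lambda^j_1,\lambda^j_2,\ldots,0,\ldots,0,\ldots,-\lambda^j_2,-\lambda^j_1)\in\Rbb^{r_j},\qquad
z=(\nu_1,\nu_2,\ldots,0,\ldots,0,\ldots,-\nu_2,-\nu_1)\in\Rbb^{N}.
$$

Write $[N]=\{1,\ldots,N\}$. For a set $I=\{a_1<\cdots<a_p\}$ of positive integers, put $|x|_I=\sum_{a\in I}x_a$ and let $\mu(I)$ be the partition $(a_p-p,\ldots,a_1-1)$. Consider the tuples $T=(I_1,\ldots,I_m;K)$ with $I_j\subset[r_j]$, $K\subset[N]$ and $\sharp K=\sum_j\sharp I_j$. Empty and full subsets are allowed. To such a tuple we attach:
\begin{itemize}
\item the Littlewood--Richardson number $c(T)$, which is the coefficient of the Schur function $s_{\mu(K)}$ in $s_{\mu(I_1)}\cdots s_{\mu(I_m)}$;
\item the integers $e_j(T)=\sharp\{a\in I_j:\ x^j_a\leq0\}-\sharp\{b\in K:\ z_b<0\}$, for $j\in[m]$;
\item the inequality
\begin{equation*}
|x^1|_{I_1}+\cdots+|x^m|_{I_m}\leq|z|_K.\tag*{$(\star)_T$}
\end{equation*}
\end{itemize}
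We call $T$ a {\em Horn tuple} if $c(T)=1$, and we call it {\em tight} if $(\star)_T$ is an equality. Here is our main result.

\begin{theo}\label{theo:main}
The inclusion (\ref{eq:problem}) holds if and only if $r\leq N$ and
\begin{enumerate}
\item $(\star)_T$ holds for every Horn tuple $T$,
\item $e_j(T)\leq\ell$ for every tight Horn tuple $T$ and every $j\in[m]$.
\end{enumerate}
\end{theo}

The proof shows that one may equally use all the tuples with $c(T)\neq0$. When the summands are definite, the second condition follows from the first (Remark \ref{rem:definite}). For two definite summands our list is therefore equivalent to that of \cite{Paradan}. It is longer, and we make no claim of irredundancy.

\begin{exam}
Add a form of rank one to a definite form with symplectic eigenvalues $\lambda$. The sum is definite, and the Horn tuples are $(I,\emptyset;I)$ and $(I,\{1\};\{1\}\cup(I+1))$ for $I\subset[2n]$. The first condition says that $\nu_1\geq\lambda_1\geq\nu_2\geq\cdots\geq\nu_n\geq\lambda_n$. The second removes exactly one point, $\nu=\lambda$.
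\end{exam}

Theorem \ref{theo:main} will be deduced from a statement on skew-symmetric matrices. Let $x^j\in\Rbb^{r_j}$ and $z\in\Rbb^N$ be any non-increasing sequences that are symmetric about $0$, and write $\Rbb^N=\Rbb^{r_1}\oplus\cdots\oplus\Rbb^{r_m}$. By a {\em solution} we mean a real skew-symmetric $N\times N$ matrix $S$ such that $iS$ has spectrum $z$ and its diagonal blocks have spectra $x^1,\ldots,x^m$. We put $d_j(S)=\dim(\ker S\cap\Rbb^{r_j})$.

\begin{theo}\label{theo:skew}
\begin{enumerate}
\item A solution exists if and only if $(\star)_T$ holds for every Horn tuple $T$.
\item In that case, let $\delta_j$ be the maximum of $e_j(T)$ over the tight Horn tuples. Every solution satisfies $d_j(S)\geq\delta_j$, and some solution satisfies $d_j(S)=\delta_j$ for all $j$ at once.
\end{enumerate}
\end{theo}

The Hermitian counterpart of the first point is known \cite{LP,Paradan-OS}, and \cite{Paradan-OS} also treats singular values of diagonal blocks of complex matrices. For skew-symmetric matrices, the general theory \cite{BS,Ressayre} gives inequalities indexed by the Schubert calculus of isotropic flag varieties. The point here is that ordinary Littlewood--Richardson numbers suffice, whatever the parities of the $r_j$. For sums instead of blocks, comparisons of this kind between linear and orthogonal groups are due to P. Belkale and S. Kumar \cite{BK}; see also S. Sam \cite{Sam}.

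Our last result is the multiplicative version. View quadratic forms as elements of the Lie algebra of $Sp(\Rbb^{2n})$ (Section \ref{sec:cone}), and let $\Exp$ be the exponential map of the universal cover of this group.

\begin{theo}\label{theo:product}
Let $\Ocal,\Ocal_1,\ldots,\Ocal_m$ be orbits of positive semidefinite forms, and suppose that the symplectic eigenvalues of $\Ocal$ are less than $\pi$. Then
$$
\Exp(\Ocal)\subset\Exp(\Ocal_1)\cdots\Exp(\Ocal_m)\quad\Longleftrightarrow\quad\Ocal\subset\Ocal_1+\cdots+\Ocal_m .
$$
The left-hand inclusion is thus decided by Theorem \ref{theo:main}. The equivalence can fail when $\pi$ is a symplectic eigenvalue of $\Ocal$.
\end{theo}

This is a symplectic analogue of R. C. Thompson's exponential formula for unitary matrices \cite{Thompson}.

\section{The causal cone and skew-symmetric matrices}\label{sec:cone}

Let $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$ and $\ggot=\mathfrak{sp}(\Rbb^{2n})$. We identify $X\in\ggot$ with the quadratic form ${}^tvJXv$. The positive semidefinite forms make up the closed causal cone $\Cone\subset\ggot$, and the $\Ocal(\lambda,\ell)$ are the adjoint orbits that it contains. The nonzero eigenvalues of $X\in\Ocal(\lambda,\ell)$ are the $\pm i\lambda_a$.

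We use the dual pair $(Sp(\Rbb^{2n}),O(N))$, in the classical form of \cite{KKS}. Let $(E,\omega)$ be the symplectic vector space dual to $\Rbb^{2n}$. A linear map $\varphi:\Rbb^N\to E$ is a list of linear forms $f_1,\ldots,f_N$. It defines a quadratic form $q_\varphi=\sum f_a^2$ and a skew-symmetric matrix $S_\varphi=(\omega(f_a,f_b))_{a,b}$.

\begin{lem}\label{lem:dual}
If $q_\varphi\in\Ocal(\lambda,\ell)$, then $\varphi$ has rank $2k+\ell$ and the nonzero eigenvalues of $iS_\varphi$ are the $\pm\lambda_a$.
\end{lem}

{\em Proof:} The form $q_\varphi$ determines $\varphi$ up to the action of $O(N)$, which conjugates $S_\varphi$. So we may take for the $f_a$ the forms $\sqrt{\lambda_a}\,v_a$, $\sqrt{\lambda_a}\,v_{a+n}$, $v_{k+1},\ldots,v_{k+\ell}$ of (\ref{eq:normal}), followed by zeros. The result is then clear. $\Box$

\begin{prop}\label{prop:reduction}
The inclusion (\ref{eq:problem}) holds if and only if $r\leq N$ and there is a solution $S$ with $d_j(S)\leq\ell$ for all $j$.
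\end{prop}

{\em Proof:} Write $r=2k+\ell$. Suppose that $q=\sum q_j$ with all forms in the prescribed orbits. Express $q_j$ as the sum of the squares of $r_j$ independent linear forms. We obtain $\varphi:\Rbb^N\to E$, injective on each $\Rbb^{r_j}$, with $q_\varphi=q$. By Lemma \ref{lem:dual}, $S=S_\varphi$ is a solution and $\ker\varphi$ has codimension $\ell$ in $\ker S$. Since $\ker\varphi\cap\Rbb^{r_j}=0$, we get $d_j(S)\leq\ell$.

Conversely, let $S$ be as in the statement. As $\dim\ker S=N-2k\geq\ell$, we may take a generic subspace $W$ of codimension $\ell$ in $\ker S$. It meets each $\Rbb^{r_j}$ trivially. On $\Rbb^N/W$, the matrix $S$ defines a $2$-form of rank $2k$ whose radical has dimension $\ell$. This space embeds in $(E,\omega)$, because $k+\ell\leq n$. We obtain $\varphi$ with $S_\varphi=S$ and $\ker\varphi=W$. By Lemma \ref{lem:dual}, the forms attached to $\varphi$ and to its restrictions to the $\Rbb^{r_j}$ have the required ranks and symplectic eigenvalues. $\Box$

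\begin{rem}\label{rem:definite}
If $\ell_j=0$, the $j$-th diagonal block of a solution is invertible, so $d_j(S)=0$. By Theorem \ref{theo:skew}, the $j$-th part of the second condition of Theorem \ref{theo:main} then follows from the first condition.
\end{rem}

\section{Stability results}\label{sec:stability}

The link between Hermitian matrices and filtered spaces goes back to A. Klyachko \cite{Klyachko}. We combine it with the Euler form, as in the theory of general quiver representations \cite{Schofield,DW}. The word {\em generic} refers to the Zariski topology.

A {\em filtration} of a finite-dimensional complex vector space is a family $(F^t)_{t\in\Rbb}$ obtained from a basis with real {\em weights}: $F^t$ is spanned by the basis vectors of weight $\geq t$. We define $F^{>t}$ likewise. Subspaces, quotients and duals inherit filtrations, the weights of the dual being the opposite ones.

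A {\em system} is a triple $M=(V,F,G)$, where $V=V_1\oplus\cdots\oplus V_m$ is a graded space, $F$ is any filtration of $V$, and $G=\bigoplus G_j$ is a direct sum of filtrations of the $V_j$. Its {\em type} consists of the lists of weights of $F,G_1,\ldots,G_m$. Its {\em degree} is the sum of all these weights. A morphism is a graded linear map that preserves $F$ and $G$, and a subsystem is a graded subspace with the induced filtrations. A system of degree $0$ is {\em semistable} if all its subsystems have degree $\leq0$. It is {\em stable} if moreover it is nonzero and its proper nonzero subsystems have negative degree.

We use the following standard facts (see \cite{FW}).
\begin{itemize}
\item[(a)] The type of $M$ is the union of the types of a subsystem $U$ and of $M/U$.
\item[(b)] For a morphism $f$ defined on $M$, we have $\deg(M/\ker f)\leq\deg({\rm im}\,f)$, with equality only if these systems are isomorphic. Hence $\deg(U+U')+\deg(U\cap U')\geq\deg U+\deg U'$. In case of equality, $(U+U')\oplus(U\cap U')$ has the type of $U\oplus U'$.
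\item[(c)] The semistable systems form an abelian category whose simple objects are the stable ones.
\item[(d)] Under specialization of a pair $U\subset M$, the type of $M$ being fixed, the ordered weights of $U$ can only increase. Since Grassmannians are complete, semistability is an open condition.
\end{itemize}

Given two systems $M,M'$, let $P\subset\Hom_\Cbb(V,V')$ be the space of maps that preserve $F$, and $Q$ that of graded maps that preserve $G$. Then $\Hom(M,M')=P\cap Q$. We put
$$
\Ext(M,M')=\Hom_\Cbb(V,V')/(P+Q),\qquad\chi(M,M')=\dim\Hom(M,M')-\dim\Ext(M,M').
$$
Thus $\chi(M,M')=\dim P+\dim Q-\dim V\dim V'$. Here $\dim P$ counts the pairs $t\leq t'$ of $F$-weights of $M$ and $M'$, and $\dim Q$ is a similar count for each $G_j$. So $\chi$ depends only on the types, is additive in each variable, and satisfies $\chi(M,M')=\chi(M'^*,M^*)$. If $Y$ and $Y'$ are stable and not isomorphic, then $\chi(Y,Y')\leq0$.

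Let $L_j$ be the one-dimensional system with $V=V_j$ and both weights zero. It is stable and $\chi(L_j,L_j)=1$. For any system $U$, the number $\chi(U,L_j)$ is the number of non-positive $G_j$-weights minus the number of positive $F$-weights.

Let $H$ be a Hermitian operator on an orthogonally graded space $V$, with block diagonal part $A$. Weighting each eigenvector by its eigenvalue, we obtain a filtration $F$ from $-H$ and a filtration $G$ from $A$. We denote this system by $M(H)$.

\begin{lem}\label{lem:spectral}
The system $M(H)$ is a direct sum of stable systems. Its subsystems of degree $0$ are the graded $H$-invariant subspaces. The morphisms $M(H)\to M(H')$ are the graded maps that intertwine $H$ and $H'$. In particular $L_j$ has multiplicity $\dim(\ker H\cap V_j)$ in $M(H)$.
\end{lem}

{\em Proof:} Let $U$ be a graded subspace. Using an orthonormal basis of $U$ adapted to $F$, we see that the sum of its $F$-weights is at most the trace of the compression of $-H$ to $U$, with equality exactly when $U$ is invariant. The same holds for $G$ and $A$. The two traces are opposite, so $\deg U\leq0$, with equality exactly when $U$ is $H$-invariant. Such a subspace has an invariant orthogonal complement, which gives the decomposition. Finally, the graph of a morphism is a subsystem of degree $0$ of $M(H\oplus H')$, hence is invariant. $\Box$

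\medskip

Let $\tau$ be the type with $F$-weights $(-z_b)$ and $G_j$-weights $(x^j_a)$. The solutions are the real skew-symmetric matrices $S$ for which $M(iS)$ has type $\tau$. A tuple $T$ selects the weights $(-z_b)_{b\in K}$ and $(x^j_a)_{a\in I_j}$, and so defines a type. A system $U$ of that type satisfies
$$
\deg U=\deg T:=\sum_j|x^j|_{I_j}-|z|_K,\qquad\chi(U,L_j)=e_j(T).
$$

\begin{lem}\label{lem:schubert}
Let $M$ be a system of type $\tau$.
\begin{enumerate}
\item If $c(T)\neq0$, then $M$ has a subsystem whose ordered weights are at least those of $T$.
\item Suppose that $U\subset M$ satisfies $\Ext(U,M/U)=0$, and let $j\in[m]$. Then there is a Horn tuple $T$ with $(\deg T,e_j(T))\geq(\deg U,\chi(U,L_j))$ in the lexicographic order.
\end{enumerate}
\end{lem}

{\em Proof:} Refine $F$ and the $G_j$ to complete flags. Let $\Omega_T\subset\prod{\rm Gr}(\sharp I_j,V_j)$ be the product of the Schubert varieties with jump sets $I_j$. Let $\Omega'_T\subset{\rm Gr}(\sharp K,V)$ be the Schubert variety with jump set $\{N+1-b:b\in K\}$. A subsystem in both open cells has the type of $T$. A subsystem in $\Omega_T\cap\Omega_T'$ has at least these weights. The class of $\Omega'_T$ is $s_{\mu(K)}$, evaluated on the dual tautological bundle, and $[\Omega_T]$ is dual to $\bigotimes s_{\mu(I_j)}$ in the Schubert basis. So the intersection number of $\Omega_T$ and $\Omega'_T$ is $c(T)$. This proves the first point.

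For the second, let $\Gamma_U\subset GL(V)$ be the stabilizer of $U$, and let $\mathbf Q$ be the group of graded automorphisms that preserve $G$. Consider the map $(q,\gamma)\mapsto q\gamma F$ from $\mathbf Q\times\Gamma_U$ to the flag variety of $F$. The cokernel of its differential at the identity is $\Ext(U,M/U)$, so it is dominant. Thus a generic system $M'=(V,F',G)$ of type $\tau$ has a subsystem of the same type as $U$. We take $F'$ from a generic complete flag. By Kleiman's theorem \cite{Kleiman}, for every $T$ the two open cells meet transversally, in a dense subset of $\Omega_T\cap\Omega'_T$.

Choose a subsystem $U_0\subset M'$ that maximizes $f=(\deg,\chi(\cdot,L_j),\dim)$ lexicographically. If $U_1$ has the same type, then (b) gives $f(U_0+U_1)+f(U_0\cap U_1)\geq2f(U_0)$. Hence $f(U_0+U_1)=f(U_0)$ and $U_1=U_0$. This is Belkale's uniqueness argument \cite{Belkale}, with one more term. Let $T$ be the tuple whose open cells contain $U_0$. Then $\Omega_T\cap\Omega'_T$ is the reduced point $U_0$, so $c(T)=1$. $\Box$

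\begin{prop}\label{prop:necessary}
Let $S$ be a solution and let $c(T)\neq0$. Then $(\star)_T$ holds. If $T$ is tight, then $d_j(S)\geq e_j(T)$ for all $j$.
\end{prop}

{\em Proof:} Lemma \ref{lem:schubert} gives a subsystem $U\subset M(iS)$ with $\deg T\leq\deg U\leq0$. If $\deg T=0$, then $U$ has the type of $T$ and is a direct summand of $M(iS)$. Hence $d_j(S)\geq\dim\Hom(U,L_j)\geq\chi(U,L_j)=e_j(T)$. $\Box$

\section{Orthogonal systems}\label{sec:orthogonal}

A system is {\em orthogonal} if $V$ carries a nondegenerate symmetric bilinear form that induces an isomorphism $M\to M^*$. That is, the $V_j$ are pairwise orthogonal, $(F^t)^\perp=F^{>-t}$, and $(G^t)^\perp=G^{>-t}$. For $S$ real and skew-symmetric, $M(iS)$ is orthogonal for the standard bilinear form.

We need the Hilbert--Mumford criterion in its K\"ahler form \cite[Chapter 12]{GRS}. For a Hamiltonian action of a compact group by holomorphic isometries of a compact K\"ahler manifold, the closure of the complex orbit of a point meets the zero level of the moment map if and only if all Mumford weights of that point are non-negative.

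\begin{prop}\label{prop:HM}
Let $M$ be a semistable orthogonal system. There is a real skew-symmetric matrix $S$ such that $M(iS)$ has the type of $M$. If $M$ is a direct sum of stable systems, we can arrange that $M(iS)\simeq M$.
\end{prop}

{\em Proof:} Identify each $V_j$ with a standard quadratic space $\Cbb^{r_j}$. Consider the pairs $(S,B)$ of real skew-symmetric matrices with prescribed spectra, $B$ being block diagonal. Taking the filtrations of $-iS$ and $iB$ identifies them with the orthogonal systems of the given type. Each component of this set is a product of adjoint orbits, hence a compact K\"ahler manifold. Up to sign, the moment map of $\prod SO(r_j)$ is the difference between $B$ and the block diagonal part of $S$. So its zeros are the systems $M(iS)$.

A direction in the Lie algebra gives a graded Hermitian operator, with eigenvalues $\xi_1>\cdots>\xi_h$. Let $U_a$ be the sum of its first $a$ eigenspaces. The corresponding Mumford weight of $M$ is $-\sum_{a<h}(\xi_a-\xi_{a+1})\deg U_a$, which is non-negative. Therefore some $M(iS)$ lies in the closure of the orbit of $M$.

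By semicontinuity, $\dim\Hom(Y,M(iS))\geq\dim\Hom(Y,M)$ for every stable $Y$. If $M$ is a direct sum of stable systems, these numbers are multiplicities. Comparing dimensions gives $M(iS)\simeq M$. $\Box$

\medskip

For any system $U$, the space $\Hom_\Cbb(U,U^*)$ of bilinear forms splits into symmetric and alternating parts, and so do its subspaces $P$ and $Q$. Accordingly $\chi(U,U^*)=\chi^+(U)+\chi^-(U)$. In a basis adapted to one filtration, the symmetric forms that preserve it outnumber the alternating ones by the number of non-positive weights. Hence
\begin{equation}\label{eq:parity}
\chi^+(U)-\chi^-(U)=\dim U-\dim(F^{>0}\cap U)-\dim(G^{>0}\cap U).
\end{equation}
This identity is what allows us to pass from the orthogonal group to the linear group.

\begin{lem}\label{lem:key}
Let $(V,F_0,G)$ be an orthogonal system with $F_0^{>0}\cap G^{>0}=0$, and let $\Xcal$ be the $SO(V)$-orbit of $F_0$. For generic $F\in\Xcal$, every isotropic subsystem $U$ of $M=(V,F,G)$ satisfies
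$$
\chi(U,M/U)+\chi(U,U^\perp/U)\geq0.
$$
\end{lem}

{\em Proof:} Put $\Gamma=SO(V)$. Let $\mathbf P\subset\Gamma$ be the stabilizer of $F$, and $\mathbf Q\subset\prod SO(V_j)$ that of $G$. An index $U$ denotes the stabilizer of $U$. By the Bruhat decomposition, there are only finitely many subsets of $\Xcal$ of the form $\mathbf Q\Gamma_UF$, with $F\in\Xcal$ and $U$ graded and isotropic. A generic $F$ lies in none of those that have dimension less than $\dim\Xcal$. For such an $F$ and every $U$, we get $\dim\mathbf Q/\mathbf Q_U+\dim\Gamma_U/\mathbf P_U\geq\dim\Gamma/\mathbf P$. Equivalently,
\begin{equation}\label{eq:count}
\dim\mathbf P/\mathbf P_U+\dim\mathbf Q/\mathbf Q_U-\dim\Gamma/\Gamma_U\geq0.
\end{equation}

Put $M'=U^\perp/U$. A splitting $V=U\oplus M'\oplus U^*$ identifies the tangent space of $\Gamma/\Gamma_U$ with $\Hom_\Cbb(U,M')\oplus\bigwedge^2U^*$. Two parabolic subgroups contain a common maximal torus, so the splitting can be adapted to $F$. The tangent space of $\mathbf P/\mathbf P_U$ then consists of the elements that preserve $F$. With a graded splitting adapted to $G$, that of $\mathbf Q/\mathbf Q_U$ consists of the graded elements that preserve $G$. Thus (\ref{eq:count}) reads $\chi(U,M')+\chi^-(U)\geq0$.

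For generic $F$ we also have $F^{>0}\cap G^{>0}=0$, so $\chi^+(U)\geq\chi^-(U)$ by (\ref{eq:parity}). Since $M/U^\perp\simeq U^*$, we conclude that
$$
\chi(U,M/U)+\chi(U,M')=2\chi(U,M')+\chi^+(U)+\chi^-(U)\geq0.\qquad\Box
$$

\begin{prop}\label{prop:existence}
If $(\star)_T$ holds for every Horn tuple $T$, then a solution exists.
\end{prop}

{\em Proof:} Choose an orthogonal system $(V,F_0,G)$ of type $\tau$ with $F_0^{>0}\cap G^{>0}=0$. This is possible: $G^{>0}$ lies in a maximal isotropic subspace, and we take $F_0^{>0}$ in a second maximal isotropic subspace that meets the first trivially. Let $M$ be generic, as in Lemma \ref{lem:key}. By Proposition \ref{prop:HM}, it suffices to show that $M$ is semistable.

Suppose not. Among the subsystems of maximal degree, take one $U$ of minimal dimension. Its nonzero quotients have positive degree, whereas all subsystems of $M/U$ and of $U^*$ have degree $\leq0$. By (b),
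$$
\Hom(U,U^*)=0,\qquad\Hom(U,M/U)=0.
$$
The first equality shows that $U$ is isotropic. The second gives $\Hom(U,U^\perp/U)=0$, so $\chi(U,U^\perp/U)\leq0$. Lemma \ref{lem:key} now yields $\chi(U,M/U)\geq0$, and hence $\Ext(U,M/U)=0$. By Lemma \ref{lem:schubert}, some Horn tuple has $\deg T\geq\deg U>0$, contrary to the hypothesis. $\Box$

\medskip

It remains to control the kernel. To a solution $S$ we attach a directed graph. Its vertices are the isomorphism classes of stable summands of $M(iS)$, and there is an arrow $Y\to Y'$ when $Y\not\simeq Y'$ and $\chi(Y,Y')<0$. This is the local quiver of L. Le Bruyn and C. Procesi \cite{LBP}, without loops or multiplicities. The next lemma adapts to orthogonal systems their principle that an oriented cycle permits a deformation to a simple object.

\begin{lem}\label{lem:cycle}
Let $S$ be a solution that minimizes $\sum_jd_j(S)$. Then no $L_j$ lies on an oriented cycle of the graph of $S$.
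\end{lem}

{\em Proof:} Suppose that $L_j$ lies on a cycle, and let $\Sigma$ be its strongly connected component. Duality reverses the arrows and fixes $L_j$, so it preserves $\Sigma$.

\smallskip
{\em Step 1: a summand with small multiplicities.} Consider the compact subgroup of $O(N)$ generated by the $e^{tS}$ and the reflections in the subspaces $\Rbb^{r_h}$. By Lemma \ref{lem:spectral}, the stable summands of $M(iS)$ are its complex irreducible subrepresentations. By the Frobenius--Schur classification, a real irreducible subrepresentation has one of three complexifications: $Y$; or $Y\oplus Y^*$ with $Y\not\simeq Y^*$; or $Y\oplus Y$, where the morphisms $Y\to Y^*$ are alternating.

In the third case $\chi^+(Y)\leq0$, since there is no nonzero symmetric morphism. Also $\chi^-(Y)\leq\chi^+(Y)$ by (\ref{eq:parity}), since the weights of $Y$ are symmetric about $0$. Therefore $\chi(Y,Y)\leq0$.

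Let $R\subset\Rbb^N$ be the sum of one real irreducible subrepresentation for each class $\{Y,Y^*\}$ in $\Sigma$, and put $M_1=M(iS|_R)=(V,F,G)$. The stable summands of $M_1$ are the elements of $\Sigma$. Each $Y\in\Sigma$ either has multiplicity one or satisfies $\chi(Y,Y)\leq0$. Every $L_h$ that belongs to $\Sigma$ has multiplicity one.

Put $p=\dim F^{>0}$. As $L_j$ occurs in $M_1$, we have $2p<\dim V$. So $SO(V)$ is transitive on the isotropic $p$-planes, and Lemma \ref{lem:key} applies to the orbit $\Xcal$ of $F$. Let $M_2=(V,F',G)$ with $F'\in\Xcal$ generic. It is semistable by (d).

\smallskip
{\em Step 2: $M_2$ has no nonzero isotropic subsystem of degree $0$.} Otherwise, as there are finitely many possible types, one type of such subsystems occurs for a dense set of $F'$. By (d), $M_1$ has an isotropic subsystem $U$ with at least these weights. Since $M_1$ is semistable, $U$ has exactly this type. Lemma \ref{lem:key} depends only on types, so
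\begin{equation}\label{eq:contra}
\chi(U,M_1/U)+\chi(U,U^\perp/U)\geq0.
\end{equation}
Expand the left side as a sum of terms $\chi(Y,Y')$, where $Y$ is a stable summand of $U$ and $Y'$ is one of $M_1/U$. If $Y\simeq Y'$, then $Y$ is repeated in $M_1$. So all the terms are $\leq0$.

The system $L_j$ does not occur in $U$, for it would also occur in $U^*\simeq M_1/U^\perp$ and be repeated in $M_1$. Thus the summands of $U$ form a nonempty proper subset of $\Sigma$. Some arrow of $\Sigma$ leaves this subset, and it gives a negative term. This contradicts (\ref{eq:contra}).

It follows that, on each stable subsystem $Y\subset M_2$, the bilinear form induces an isomorphism $Y\to Y^*$. Then $M_2=Y\oplus Y^\perp$. By induction, $M_2$ is a direct sum of stable systems.

\smallskip
{\em Step 3: no $L_h$ occurs in $M_2$.} By Step 2, a copy of $L_h$ would be a non-isotropic line in $G_h^0$ that is orthogonal to $F'^{>0}$. Being orthogonal to a given non-isotropic line is a condition of codimension $p$ on isotropic $p$-planes. If such a line exists for generic $F'$, then $\dim G^0_h-1\geq p$. This means that
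$$
\chi(L_h,M_1)=\dim F^0+\dim G_h^0-\dim V=\dim G^0_h-p\geq1.
$$
On the other hand, expand $\chi(L_h,M_1)$ over the stable summands of $M_1$. If $L_h\notin\Sigma$, all the terms are $\leq0$. If $L_h\in\Sigma$, one term equals $1$, the others are $\leq0$, and one of them is negative because an arrow of $\Sigma$ starts at $L_h$. In both cases $\chi(L_h,M_1)\leq0$, a contradiction.

\smallskip
By Proposition \ref{prop:HM}, we have $M_2\simeq M(iS')$ for a skew-symmetric operator $S'$ on $R$. Replacing $S|_R$ by $S'$ gives another solution. By Step 3, no $d_h$ increases and $d_j$ decreases. This contradicts the choice of $S$. $\Box$

\medskip

{\em Proof of Theorem \ref{theo:skew}:} Propositions \ref{prop:necessary} and \ref{prop:existence} give the first point and the bound $d_j(S)\geq\delta_j$. Let $S$ minimize $\sum d_j(S)$, and put $M=M(iS)$. We show that $d_j(S)\leq\delta_j$ for each $j$. The empty tuple gives $\delta_j\geq0$, so we may assume that $L_j$ occurs in $M$.

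Let $U\subset M$ be the sum of the isotypic components of $L_j$ and of all vertices that can be reached from $L_j$. No arrow leaves this set of vertices, so $\Ext(U,M/U)=0$. By Lemma \ref{lem:cycle}, none of these vertices has an arrow to $L_j$, so $\chi(U,L_j)=d_j(S)$. Lemma \ref{lem:schubert} provides a Horn tuple with $(\deg T,e_j(T))\geq(0,d_j(S))$. Since $\deg T\leq0$, this tuple is tight and $e_j(T)\geq d_j(S)$. $\Box$

\medskip

Theorem \ref{theo:main} now follows from Theorem \ref{theo:skew} and Proposition \ref{prop:reduction}.

\section{Products in the symplectic group}\label{sec:products}

We deform the sum into the product by the flow of M. Kashiwara and M. Vergne \cite{KV}; see also \cite{AM}. That flow is in general only defined near the origin, and we show that on the causal cone it exists up to time $1$. The compactness behind this is a form of the global hyperbolicity of the positively elliptic region, proved by J. Hedicke \cite{Hedicke} (see also \cite{HN}). We prove the version that we need.

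Write $X\leq X'$ when $X'-X\in\Cone$. Order intervals are compact. If $g\in Sp(\Rbb^{2n})$ does not have the eigenvalue $-1$, its Cayley transform is
$$
\kappa(g)=(g-1)(g+1)^{-1}=1-2(g+1)^{-1}\in\ggot .
$$
Along a path with $\dot g=Yg$, we have $J\frac{d}{dt}\kappa(g)=2\,{}^tB\,JY\,B$, where $B=(1+g^{-1})^{-1}$. So $\kappa$ is non-decreasing along {\em causal} paths, that is, paths with $Y\in\Cone$. If $X\in\Cone$ has symplectic eigenvalues less than $\pi$, the normal form (\ref{eq:normal}) shows that $\kappa(e^X)=\tanh(X/2)\geq X/2$.

For $X=(X_1,\ldots,X_m)\in\ggot^m$, put $g_t=e^{tX_1}\cdots e^{tX_m}$. Let $\Ucal\subset\Rbb\times\ggot^m$ be the open set of pairs $(t,X)$ such that, for all $u$ between $0$ and $t$, none of $g_u,e^{uX_1},\ldots,e^{uX_m}$ has an eigenvalue in $(-\infty,0]$. On $\Ucal$, let $\Lambda=\log g_t\in\ggot$ be the principal logarithm and put $\Phi=\Lambda/t$. The map $\Phi$ is smooth, and $\Phi(0,X)=\sum X_j$.

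Fix $Z\in\Cone$ with symplectic eigenvalues less than $\pi$, and let
$$
\Fcal=\{(t,X)\in\Ucal:\ 0\leq t\leq1,\ X\in\Cone^m,\ \Phi(t,X)=Z\}.
$$

\begin{lem}\label{lem:compact}
\begin{enumerate}
\item Let $X\in\Cone^m$ and $t\geq0$. If $g_u$ does not have the eigenvalue $-1$ for $0\leq u\leq t$, then $(t,X)\in\Ucal$ and $tX_j/2\leq\kappa(g_t)$.
\item The set $\Fcal$ is compact.
\end{enumerate}
\end{lem}

{\em Proof:} The product $g=e^{u_1X_1}\cdots e^{u_mX_m}$ is causal in each variable. On any cube $[0,t']^m$, with $t'\leq t$, on which it avoids the eigenvalue $-1$, we therefore have $0\leq\kappa(g)\leq\kappa(g_{t'})\leq\kappa(g_t)$. This bounds $(1+g)^{-1}$ independently of $t'$. By continuity, the bounds hold on the whole cube $[0,t]^m$. There $\kappa(g)$ has imaginary spectrum, so the eigenvalues of $g$ lie on the unit circle and differ from $-1$. Hence $(t,X)\in\Ucal$, the symplectic eigenvalues of $tX_j$ are less than $\pi$, and $tX_j/2\leq\kappa(e^{tX_j})\leq\kappa(g_t)$.

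On $\Fcal$ we have $g_t=e^{tZ}$. For $t>0$ we get $0\leq X_j\leq\frac2t\tanh(tZ/2)\leq2\tanh(Z/2)$, and for $t=0$ we get $0\leq X_j\leq Z$. So $\Fcal$ is bounded. Moreover $0\leq\kappa(g_u)\leq\tanh(Z/2)$ for $0\leq u\leq t$, so $(1+g_u)^{-1}$ is uniformly bounded. By the first point, a limit of points of $\Fcal$ lies in $\Ucal$, and hence in $\Fcal$. $\Box$

\begin{lem}\label{lem:maslov}
For $X\in\Cone^m$, we have $\Exp X_1\cdots\Exp X_m=\Exp Z$ if and only if $(1,X)\in\Fcal$.
\end{lem}

{\em Proof:} If $(1,X)\in\Fcal$, the path $g_u$ lifts to $\Exp(\log g_u)$, which ends at $\Exp Z$.

The converse is a Maslov index argument. For symplectic $g$, put $a=J(g-1)$ and $b=g+1$. Then ${}^tab$ is symmetric and $\ker a\cap\ker b=0$, so $W(g)=(a+ib)(a-ib)^{-1}$ is a well-defined unitary matrix. It has the eigenvalue $1$ exactly when $g$ has the eigenvalue $-1$. Otherwise, if $e^{i\theta}$ runs through its eigenvalues, then $\cot(\theta/2)$ runs through those of the symmetric matrix $J\kappa(g)$.

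Follow the eigenvalues of $W(g_u)$ by continuous arguments $\theta_1\leq\cdots\leq\theta_{2n}\leq\theta_1+2\pi$, all equal to $\pi$ at $u=0$. The path $g_u$ is causal and analytic, and $g_0=1$. So it meets the eigenvalue $-1$ finitely often on $[0,1]$, and the $\theta_h$ are non-increasing. Define $\theta'_h$ in the same way for the path $e^{uZ}$. These arguments stay in $(0,\pi]$.

If the two paths have the same endpoint in the universal cover, then $\sum\theta_h(1)=\sum\theta'_h(1)$, since both are the continuous argument of $\det W$. The two lists also agree modulo $2\pi$, up to order. As $\theta_h(1)\leq\pi$, each $\theta_h(1)$ is at most its partner, and so equals it. Hence the $\theta_h$ stay in $(0,\pi]$, and $g_u$ avoids the eigenvalue $-1$. By Lemma \ref{lem:compact}, $(1,X)\in\Ucal$. Finally $\Phi(1,X)=\log e^Z=Z$. $\Box$

\begin{lem}\label{lem:KV}
There are smooth maps $a_j:\Ucal\to\ggot$ such that $\Phi$ is constant along the trajectories of $\dot X_j=[a_j(t,X),X_j]$.
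\end{lem}

{\em Proof:} The function $\beta(w)=w/(e^w-1)$ is holomorphic and nonzero on the strip $|{\rm Im}\,w|<2\pi$, which contains the spectra of $\ad\Lambda$ and $t\ad X_j$. Let $\Ical$ be the space of maps $\sum_j[X_j,b_j]$, where the $b_j:\Ucal\to\ggot$ are smooth. Put $h_j=e^{tX_1}\cdots e^{tX_{j-1}}$, so that $h_{m+1}=g_t$. Telescoping gives smooth operator-valued maps $R_{jl}$ with
\begin{equation}\label{eq:telescope}
\Ad h_j-1=t\sum_{l<j}\ad X_l\circ R_{jl}.
\end{equation}
The functions $(\beta(w)^{\pm1}-1)/(e^w-1)$ are holomorphic on the strip, and $e^{\ad\Lambda}=\Ad g_t$. Therefore the operators $\beta(\ad\Lambda)^{\pm1}-1$, like $\Ad h_j-1$, send all smooth maps into $t\Ical$.

By the formula for the differential of the exponential,
$$
\partial_t\Lambda=\beta(\ad\Lambda)\sum_j\Ad(h_j)X_j\ \in\ \sum_jX_j+t\Ical .
$$
Integrating in $t$, we get $\Phi\in\sum X_j+t\Ical$. Hence $\partial_t\Phi$ and $\beta(\ad\Lambda)^{-1}\partial_t\Phi$ belong to $\Ical$.

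By the same formula, the derivative of $\Phi$ in the direction $([a_j,X_j])_j$ is
$$
-\beta(\ad\Lambda)\sum_j\Ad(h_j)[X_j,b_j],\qquad\text{where}\quad b_j=\beta(t\ad X_j)^{-1}a_j .
$$
In view of (\ref{eq:telescope}), every element of $\Ical$ can be written $\sum_j\Ad(h_j)[X_j,b_j]$: one solves for $b_m,b_{m-1},\ldots,b_1$ in turn. We choose the $b_j$ so that this sum equals $\beta(\ad\Lambda)^{-1}\partial_t\Phi$. $\Box$

\medskip

{\em Proof of Theorem \ref{theo:product}:} Take $Z\in\Ocal$. Along a trajectory of Lemma \ref{lem:KV}, each $X_j$ remains in its adjoint orbit. So a trajectory through a point of $\Fcal$ stays in $\Fcal$ as long as $0\leq t\leq1$. Since $\Fcal$ is compact, it is defined on all of $[0,1]$. The points of $\Fcal$ with $t=0$ are the decompositions $Z=\sum X_j$ in $\Cone$. By Lemma \ref{lem:maslov}, those with $t=1$ are the decompositions $\Exp Z=\Exp X_1\cdots\Exp X_m$. The flow is a bijection between these two sets that preserves the orbit of each $X_j$, and the equivalence follows.

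For the last assertion, take $n=1$ and $m=2$. Let $\Ocal_1,\Ocal_2,\Ocal$ have symplectic eigenvalues $\alpha_1,\alpha_2,\pi$, with $\alpha_1,\alpha_2>0$ and $\alpha_1+\alpha_2<\pi$. Then $\Ocal\subset\Ocal_1+\Ocal_2$. But $e^Z=-1$ for $Z\in\Ocal$, and $e^{X_1}e^{X_2}=-1$ would force $\cos\alpha_2=-\cos\alpha_1$, that is, $\alpha_1+\alpha_2=\pi$. $\Box$

\end{document}
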